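\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\rp}{{\mathbb{R}}P(2)}
\newcommand{\si}{{\sigma}}
\newcommand{\ga}{{\gamma}}
\newcommand{\de}{{\delta}}
\newcommand{\ep}{{\epsilon}}
\newcommand{\Ga}{{\Gamma}}
\newcommand{\La}{{\Lambda}}

\begin{document}

\title[Curves with few nests]{An asymptotic solution of Hilbert's sixteenth problem for curves with few nests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least degree of a real algebraic curve in $\rp$ with a prescribed arrangement of ovals, up to an additive error $O(N+1)$, where $N$ is the number of non-empty ovals. When the nests have bounded depth and a vanishing proportion of the ovals are non-empty, we determine it up to a factor $1+o(1)$. The answer is the lower bound given by Harnack's inequality and, in even degree, the strengthened Petrovsky inequalities.
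\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

\subsection{Real schemes and their degrees}
The first part of Hilbert's sixteenth problem asks which arrangements of circles in $\rp$ occur as real parts of nonsingular real algebraic curves of degree $m$. Such an arrangement, considered up to isotopy, is a \emph{real scheme}. Its two-sided components are \emph{ovals}. It has \emph{odd type} if it also has a one-sided component $J$, and \emph{even type} otherwise. The type of a curve is the parity of its degree.

A scheme realized in degree $m$ is also realized in degree $m+2$: add a conic without real points and perturb. So Hilbert's problem amounts to computing the least degree $d(S)$ in which a scheme $S$ is realized.

The classification is known for $m\le 7$ (see \cite{V}). For $m=8$, six schemes with the maximal number of ovals were left undecided in \cite{O1}. For general $m$ there are many prohibitions. Besides the inequalities and congruences surveyed in \cite{V}, there are the signature inequalities for dividing curves computed by Gilmer and Orevkov \cite{GO}, and Orevkov's inequalities derived from Abel's theorem \cite{O2}. Constructions for general $m$ have mostly aimed at making one numerical characteristic large \cite{H,I,B}, or at producing many different schemes \cite{OK}.

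In this paper the scheme is prescribed. We show that, if few of its ovals are non-empty, two of the oldest prohibitions already determine $d(S)$ up to a lower order term.

\subsection{Nomenclature and numerical characteristics}
Let $S$ be a scheme with at least one oval.

\begin{itemize}
\item $l$ is the number of ovals of $S$.
\item An oval is even or odd according to the number of ovals which enclose it. There are $p$ even ovals and $n$ odd ovals.
\item An oval is empty if it encloses no other oval. $N$ is the number of non-empty ovals.
\item A nest is a set of ovals totally ordered by enclosure. $h$ is the largest number of non-empty ovals in a nest. Thus $h\le N$.
\item $p^-$ (resp.\ $n^-$) is the number of even (resp.\ odd) ovals which have at least two ovals immediately inside them.
\end{itemize}

A curve of degree $m$ has at most $(m-1)(m-2)/2+1$ components \cite{H}. If $m=2k$, it also satisfies the strengthened Petrovsky inequalities (\cite{P,A}; see \cite[\S3]{V}):
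\begin{equation}\label{pet}
p-n^-\le \tfrac32k(k-1)+1,\qquad n-p^-\le \tfrac32k(k-1).
\end{equation}
It follows that $d(S)\ge H(S)$, where
\[
H(S)=\begin{cases}
\sqrt{2l} &\text{if $S$ has odd type,}\\[2pt]
\max\left\{\sqrt{2l},\ \sqrt{\tfrac83(p-n^-)},\ \sqrt{\tfrac83(n-p^-)}\right\} &\text{if $S$ has even type.}
\end{cases}
\]

\subsection{The least degree of a scheme with few nests}

\begin{thm}\label{add}
There is an absolute constant $C$ such that every real scheme $S$ satisfies
\[ H(S)\le d(S)\le H(S)+C(N+1). \]
\end{thm}

So, for schemes with a bounded number of non-empty ovals, Hilbert's problem is solved up to a bounded error in the degree. The distribution of the empty ovals among the regions is arbitrary. Theorem \ref{add} gives $d(S)\sim H(S)$ when $N=o(\sqrt l)$. The next theorem allows many more non-empty ovals.

\begin{thm}\label{mult}
There are absolute constants $c,C>0$ such that, if $0<Nh\le cl$, then
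\[ H(S)\le d(S)\le H(S)\left(1+C\left(\frac{Nh}{l}\right)^{1/5}\right). \]
\end{thm}

The same construction gives the following statement for a fixed degree.

\begin{cor}\label{fixed}
For every $\ep>0$ there is a $\theta>0$ such that the following holds for all large $m$. Let $S$ be a scheme whose type is the parity of $m$. Suppose that $Nh\le\theta m^2$, that $l\le(\frac12-\ep)m^2$ and, if $m$ is even, that $p,n\le(\frac38-\ep)m^2$. Then $S$ is realized by a nonsingular real algebraic curve of degree $m$.
\end{cor}

Conversely, a curve of degree $m$ with $N\le \theta m^2$ has $l\le\frac12m^2$ and, for even $m$, $p,n\le(\frac38+\theta)m^2$. The bound $\frac38m^2$ is the leading term of Ragsdale's conjecture \cite{R}. That conjecture is false in general \cite{I}, and Brugall\'e \cite{B} constructed curves with $p\sim\frac7{16}m^2$. By (\ref{pet}), about $m^2/16$ or more of the ovals of such curves are non-empty. Corollary \ref{fixed} says that, for curves with few nests, the bounds of Harnack and Ragsdale are asymptotically the complete answer.

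The inequality $m\ge H(S)$ also holds for flexible curves in the sense of Viro \cite{V}, and so for real pseudoholomorphic curves. Hence the least degrees of algebraic, pseudoholomorphic and flexible realizations of $S$ agree up to the error terms above. For a discussion of how these three classes compare, see \cite[\S2]{O2}.

\subsection{Sharpness}
The error term of Theorem \ref{add} has the right order. A single nest of $N+1$ ovals has $d(S)\ge 2N+2$ by B\'ezout's theorem, while $H(S)=O(\sqrt N)$.

Theorem \ref{mult} gives $d(S)\sim H(S)$ when $Nh=o(l)$. One cannot replace this condition by $Nh=O(l)$, as two examples of even type show.
\begin{itemize}
\item If a nest of $\lceil\sqrt l\,\rceil$ ovals encloses all the other ovals, and these are empty, then $d(S)\ge2\sqrt l$, while $H(S)\le\sqrt{8l/3}$.
\item If $S$ consists of $l/3$ separate nests of three ovals, then $H(S)=\sqrt{2l}$. A curve of degree $2k$ has at most $k^2/2$ non-empty even ovals by Arnold's inequality \cite{A}, so $d(S)\ge\sqrt{8l/3}$.
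\end{itemize}

Our theorems do not give the exact value of $d(S)$. In particular they do not decide which schemes are realized by curves with the maximal number of ovals (M-curves), and they say nothing about complex orientations.

\subsection{Realizing an infinite sequence of schemes}
Consider the scheme $J\amalg 1\langle\beta\rangle$, in which one oval encloses $\beta$ empty ovals. Gilmer and Orevkov \cite{GO} prohibit a complex orientation of this scheme for M-curves of degree $2k+1$, where $k\equiv1\pmod 3$ and $k\ge4$. The scheme itself is prohibited for M-curves of degrees $7$, $9$ and $11$; see \cite{F}.

If the non-empty oval misses a line, then $\beta\le\frac38m^2+O(m)$. This follows by adding the line, perturbing, and applying (\ref{pet}). Theorem \ref{add} shows that there is no such bound for the real scheme alone. In this case the constant is easily made explicit.

\begin{prop}\label{one}
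For every odd $m\ge21$ and $0\le\beta\le(m-19)(m-20)/2$, the scheme $J\amalg1\langle\beta\rangle$ is realized in degree $m$.
\end{prop}

\subsection{Some conventions and notations}
All constants in $O(\cdot)$ are absolute. A real form or polynomial is \emph{nodal} if all complex singular points of its projective curve are ordinary double points. A real node is \emph{solitary} if its branches are imaginary.

We use Brusotti's theorem (\cite{Br}; see also \cite{BR}): the real nodes of a nodal curve, reducible or not, can be smoothed independently by an arbitrarily small perturbation to a nonsingular real curve of the same degree. A solitary node may be erased or turned into a small oval. Any other real node may be smoothed in either of the two ways.

\subsection{Organization}
The empty ovals of our curves come from the solitary nodes of a curve of degree about $H(S)$. The non-empty ovals are drawn around these nodes by multiplying by a few lines.

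In \S\ref{sec.smooth}, we show that any polygon can be drawn in this way, and that the rest of the original curve can be removed by a choice of smoothing. A node survives only if it has the correct sign. In \S\ref{sec.nodes}, we construct the nodes and record their signs. In \S\ref{sec.route}, we draw the non-empty ovals along an arc which visits the nodes, and prove Theorem \ref{add}. In \S\ref{sec.word}, we find an economical arc which visits the two signs in any prescribed order. In \S\ref{sec.proof}, we prove Theorem \ref{mult}, Corollary \ref{fixed} and Proposition \ref{one}. Appendix \ref{app} describes the classical rational curve from which we start.

\section{Smoothing a nodal curve along a polygon}\label{sec.smooth}

By a \emph{polygon} we mean a disjoint union of simple closed broken lines in $\rp$, none of which is a whole line. It is \emph{carried} by a set of lines if it lies in their union.

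A \emph{sign} for a polygon $P$ is a continuous function $\si$ on $\BR^3\setminus0$ which is even or odd according to the type of $P$, and whose zero set in $\rp$ is $P$, across which it changes sign. If $f$ is a form whose degree has the same parity, then the sign of $f\si$ is well defined on $\rp$. A solitary node of $f$ which is not on $P$ is \emph{good} if $f\si\ge0$ near it.

\begin{prop}\label{draw}
Let $F$ be a nodal form all of whose real nodes are solitary. Let $f$ be the product of $F$ with some real linear forms which do not vanish at these nodes. Let $P$ be a non-empty polygon whose type is the parity of $\deg f$, with sign $\si$. Suppose that $r$ lines carry $P$, and that each one-dimensional component of the real locus of $F$ is crossed transversally by one of these lines.

Then, for any set $Z$ of good nodes, the scheme obtained from $P$ by adding a small oval about each point of $Z$ is realized in degree $\deg f+2r$.
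\end{prop}

\begin{proof}
Perturb the $r$ lines and the linear factors of $f$ so that they are in general position with respect to each other and to $F$. Each vertex of $P$ is the intersection of the two lines which carry the adjacent edges. So $P$ moves with the lines, and the nodes in $Z$ remain good.

Replace each of the $r$ lines $\ell$ by two lines close to it, one on each side, passing through a general point of $\ell\setminus P$. The product of their equations has the form $\ell^2-\ep^2\mu^2$, which is positive outside a thin wedge about $\ell$. Let $f_1$ be the product of $f$ with these $r$ quadratic forms. Then $f_1$ is nodal of degree $\deg f+2r$. It has the same solitary nodes as $f$, and the same sign near them.

Let $\Ga$ be the real locus of $f_1$ with the solitary nodes removed. It is a connected four-valent graph which contains a line, so its faces are open disks. The polygon $P$ runs inside the wedges, which the other branches of $\Ga$ cut into thin cells. Therefore each face which meets $P$ is a quadrilateral, and meets $P$ in a single arc joining two different sides.

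Call a component of $\rp\setminus(\Ga\cup P)$ \emph{negative} if $f_1\si\le 0$ on it. A negative component is either a whole face, or one of the two halves of a face which meets $P$. Every arc of $\Ga\setminus P$ has a negative component on exactly one side, and at each vertex of $\Ga$ two opposite corners are negative.

First smooth each vertex of $\Ga$ so as to separate its two negative corners. Each whole negative face then becomes a disk bounded by an oval. The negative halves are strung along $P$, on alternate sides. The rest of the smoothed curve is obtained by pushing each arc of $P$ across the adjacent negative half. So we obtain a curve isotopic to $P$, together with one empty oval for each whole negative face.

Next we remove these ovals. Form a graph $G$ whose vertices are the negative components. It has one edge for each vertex of $\Ga$, joining the components which contain the two negative corners there. The union of the closures of the negative components is connected, since it contains the connected set $\Ga\cup P$. The closure of a whole negative face meets the closures of the other negative components only at vertices of $\Ga$. Hence every whole negative face is joined in $G$ to a negative half.

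Choose a spanning forest of $G$ in which each tree contains exactly one negative half, its root. Reverse the smoothing at the vertices of $\Ga$ given by the edges of the forest, working outward from the roots. Each step joins one empty oval by a band to the curve isotopic to $P$, and so does not change the isotopy class of the latter. At the end, the whole smoothed curve is isotopic to $P$.

All these isotopies take place in a small neighborhood of the closures of the negative components, and hence fix $Z$. Turn the nodes in $Z$ into ovals, erase the other solitary nodes, and apply Brusotti's theorem.
\end{proof}

\section{A supply of solitary nodes}\label{sec.nodes}

Let $\kappa\ge3$ be an integer, and put $q=(\kappa-1)(\kappa-2)/2$. The following lemma is proved in Appendix \ref{app}.

\begin{lem}\label{lame}
There is a nodal real polynomial $\La(x,y)$ of degree $2\kappa$ with the following properties.
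\begin{enumerate}
\item Its curve is transverse to the line at infinity. Its real locus is bounded, and consists of one oval and $(2\kappa-1)(\kappa-1)$ solitary nodes.
\item The nodes have distinct abscissas and do not lie on the axes. Each open quadrant contains at least $q$ of them.
\item $\La\le0$ near the nodes in the quadrant $x,y>0$, and $\La\ge0$ near the other nodes.
\end{enumerate}
\end{lem}

Choose $M$ so that the real locus lies in the interior of $\Pi=[-M,M]^2$, and so that the lines $x=\pm M$ and $y=\pm M$ meet the complex curve transversally at smooth points. Let $\xi\in(-M,0)$ be a number which is not the abscissa of a node. In the interior of $\Pi$, choose four disjoint closed rectangles with sides parallel to the axes, called \emph{boxes}, whose interiors contain the nodes with
\[
B_1:\ x<\xi,\qquad B_2:\ \xi<x<0,\qquad B_3:\ x>0>y,\qquad B_4:\ x,y>0 .
\]
We give $B_2,B_3$ the sign $+$ and $B_1,B_4$ the sign $-$. This is the sign of $(x-\xi)\La$ near their nodes. By the choice of $\xi$ we can make the number of nodes in $B_1$ any integer $j$ with $0\le j\le 2q$. Then
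\begin{equation}\label{count}
\text{$B_1,\ B_2,\ B_3,\ B_4$ contain at least $j,\ 2q-j,\ q,\ q$ nodes respectively.}
\end{equation}

We now make $s^2$ copies of this picture by a Chebyshev substitution, a device familiar from Chmutov's construction of nodal surfaces \cite{C}. Let $T$ be $M$ times the Chebyshev polynomial of degree $s\ge1$. It maps each of $s$ consecutive subintervals of $[-1,1]$ monotonically onto $[-M,M]$, and its critical values are among $\pm M$. Put
\[
F(x,y)=\La(T(x),T(y)),\qquad f(x,y)=(T(x)-\xi)\,F(x,y).
\]

The polynomial $F$ is nodal. Indeed, where $T'(x)T'(y)\ne0$ the substitution is a local isomorphism. Where exactly one of $T'(x)$, $T'(y)$ vanishes, the curve $F=0$ is smooth by the transversality condition on $M$. Where both vanish, $F\ne0$. The leading form of $\La$ has distinct imaginary roots, so the leading form of $F$ has distinct roots.

The square $[-1,1]^2$ is divided into an $s\times s$ array of \emph{tiles}. Each tile is mapped homeomorphically onto $\Pi$, by a map which preserves horizontal and vertical lines. So each tile contains one oval of $F$ and copies of the four boxes, with the same signs for $f$. The two boxes of the same sign in a tile form a \emph{unit}. All the ovals of $F$ are crossed transversally by $s$ horizontal lines.

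The factor $T(x)-\xi$ is a product of real linear polynomials. We homogenize $f$, multiplying by the line at infinity if necessary so that its degree has the parity we need. Then $f$ is as in Proposition \ref{draw}, and
\begin{equation}\label{degf}
\deg f\le s(2\kappa+1)+1.
\end{equation}
We write $\Sigma=[-2,2]^2$.

\section{Routes; Proof of Theorem \ref{add}}\label{sec.route}

\subsection{Drawing the non-empty ovals}
Let $K$ be the set of non-empty ovals of $S$. If there are none, let $K$ consist of one oval of $S$, and from now on put $N=h=1$.

The \emph{regions} of $K$ are the outer region and, for each oval $o$ of $K$, the region $R_o$ immediately inside $o$. A region is even or odd according to the number of ovals of $K$ which enclose it. Let $a(R)$ be the number of the remaining ovals of $S$ which lie in $R$; we call it the \emph{demand} of $R$. Let $p'\le p$ and $n'\le n$ be the total demands of the even and of the odd regions. Put
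\[
Q(S)=l\quad\text{for odd type},\qquad Q(S)=\max\{l,\tfrac43p,\tfrac43n\}\quad\text{for even type}.
\]
As $p^-,n^-\le N$, we have
\begin{equation}\label{QH}
\sqrt{2Q(S)}\le H(S)+2\sqrt N .
\end{equation}

Order the outermost ovals of $K$, and the ovals immediately inside each oval. Call a subset $A\subset K$ \emph{closed} if it contains every oval which encloses one of its members. A closed set is encoded by a row of $2|A|$ matched brackets. We label each gap in this row, including the two end gaps, by a region. The label is $R_o$ if $o$ is the innermost pair of brackets around the gap, and it is the outer region if there is no such pair.

If $S$ has even type, a \emph{route} is a simple arc in the interior of $\Sigma$. If $S$ has odd type, it is a pair of disjoint simple arcs $\ga',\ga''$, where $\ga'$ ends on the bottom side of $\Sigma$ and $\ga''$ begins on the top side. They otherwise lie in the interior of $\Sigma$, and we regard them as joined through infinity.

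A route comes with a sequence of distinct boxes $D_1,\dots,D_\mu$, which it visits in this order. It passes through each of them exactly once, vertically. All other boxes are ignored. The \emph{effective sign} of $D_i$ is its sign, reversed if $D_i$ lies on $\ga''$.

\begin{lem}\label{cable}
Let $A_1,\dots,A_\mu$ be closed sets such that each oval of $K$ belongs to $A_i$ for a non-empty set of consecutive indices $i$. Let $t\ge2|A_i|+2$ for all $i$. In each $D_i$ choose $2|A_i|$ vertical segments from bottom to top, and two more, outermost, if $D_i$ lies on $\ga''$. Then there is a curve $P$ with a sign $\si$ such that:
\begin{enumerate}
\item $P$ has the scheme $K$, or $J\amalg K$ for odd type.
\item $P$ meets each $D_i$ in the chosen segments, and each component of $P$ which lies in $\Sigma$ passes through some $D_i$.
\item In $\Sigma$, $P$ runs along the route with at most $t$ strands. Outside $\Sigma$, it is carried by at most $t+1$ lines.
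\item A node of $D_i$ which lies in a gap labeled $R$ lies in the region $R$. It is good if $R$ is even and the effective sign of $D_i$ is $+$, or if $R$ is odd and the effective sign is $-$.
\end{enumerate}
\end{lem}

\begin{proof}
Thicken the route to a band which contains each $D_i$ as a section, and regard the $2|A_i|$ segments as the brackets of $A_i$. Put $A_0=A_{\mu+1}=\emptyset$. Between $D_i$ and $D_{i+1}$, first cap off the strands of $A_i\setminus A_{i+1}$. Then continue those of $A_i\cap A_{i+1}$, and finally open those of $A_{i+1}\setminus A_i$. No crossings arise, because the sets are closed. Each oval of $K$ gives one closed curve, which bounds the disk between its two strands. These disks are nested as in $K$.

For odd type, the band passes through infinity. Its strands meet the bottom and top sides of $\Sigma$ in opposite orders. We join corresponding points by the segments of straight lines which lie outside the strip $|y|<2$. These segments are disjoint, since any two of the lines cross inside the strip. This works wherever on the two sides the points lie.

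To draw $J$, add two outermost strands along $\ga''$ and join them beyond its end. Continue them from the top side of $\Sigma$ to infinity by two rays, one on each side of the band. Join the ends of the rays by the segment of the line at infinity which misses the band. This curve is homologous to the line at infinity, so it is one-sided.

Choose $\si$ to be positive in the affine plane outside the band. To reach a gap labeled $R$ from there, one crosses a number of oval strands which has the parity of $R$. One also crosses $J$ once if the box lies on $\ga''$. This proves (4).
\end{proof}

By Proposition \ref{draw}, it remains to do two things. We must place at least $a(R)$ good nodes in each region $R$, and we must redraw $P$ on few lines without changing it in the boxes $D_i$.

\subsection{Straightening}
By a \emph{grid} we mean a subdivision of a rectangle into cells by horizontal and vertical lines.

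\begin{lem}\label{straight}
Suppose given a grid, a finite set $L$ of horizontal and vertical lines, and a positive integer $w$. One can add to $L$ at most $5w$ horizontal lines in each row and $5w$ vertical lines in each column, so that the following holds.

Let $P$ be a system of disjoint curves transverse to the grid and missing its vertices. Suppose that $P$ is carried by $L$ in some of the cells, called occupied. Suppose that $P$ crosses each side of every other cell at most $w$ times, and has no closed component in such a cell. Then $P$ can be moved onto the enlarged set of lines by an isotopy which preserves every cell and fixes the occupied cells.

The vertical lines added to a column depend only on that column, on $L$ and on $w$, and likewise for rows.
\end{lem}

\begin{proof}
In each column add $w$ vertical lines. Then add $2w$ more next to each of its two sides, closer to that side than all the other lines in the column. Do the same for the rows. On each side which does not belong to an occupied cell, slide the crossing points onto the first $w$ lines. Now every crossing point lies on a line perpendicular to its side.

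A cell which is not occupied contains at most $2w$ arcs of $P$. It also contains $2w$ concentric rectangles, formed by the lines next to its sides. Cut its boundary at a corner. The ends of each arc then span an interval, and any two such intervals are nested or disjoint. Assign different rectangles to the arcs, so that the smaller of two nested intervals gets the outer rectangle. Redraw each arc by going in along the line through one end, following its rectangle parallel to its interval, and going out along the line through the other end. The new arcs are disjoint and have the same ends as the old ones, so the two systems are isotopic.
\end{proof}

When we apply this lemma to the curve of Lemma \ref{cable}, we place the caps inside cells which are not occupied. If the route crosses a side $w$ times, then $P$ crosses it at most $tw$ times.

\subsection{Proof of Theorem \ref{add}}
Take $s=1$, and let $\kappa\ge3$ be minimal with $4q\ge Q(S)$. Then $2\kappa\le\sqrt{2Q(S)}+6$. We claim that the boxes of effective sign $+$ can be made to contain at least $p'$ nodes, and those of effective sign $-$ at least $n'$ nodes.

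For even type, we have $p',n'\le3q$ and $p'+n'\le4q$. Take $j=\max\{0,n'-q\}$ in (\ref{count}). The negative boxes contain at least $n'$ nodes. The positive boxes contain at least $\min\{3q,4q-n'\}\ge p'$ nodes.

For odd type, suppose first that $n'\le p'$, so that $n'\le2q$. Take $j=n'$. Let $\ga'$ visit $B_1,B_2,B_3$ and let $\ga''$ visit $B_4$. The effective signs are $-,+,+,+$, and the last three boxes contain at least $4q-n'\ge p'$ nodes. If $p'<n'$, take $j=p'$ and replace $f$ by $-f$, which reverses all the signs.

Divide $\Sigma$ by the lines through the sides of the boxes. There are only finitely many combinatorial types of this picture. So there is a route through the four boxes, of the required kind, which crosses each side of each cell $O(1)$ times.

Apply Lemma \ref{cable} with $A_i=K$ for all $i$. Every region labels a gap in every box, and the nodes have distinct abscissas. So we can choose the vertical segments so that each region $R$ receives at least $a(R)$ good nodes. By Lemma \ref{straight}, the resulting curve can be redrawn on $O(N)$ lines. Add one line which crosses the oval of $F$, and let $Z$ consist of exactly $a(R)$ good nodes in each region $R$. Proposition \ref{draw}, (\ref{degf}) and (\ref{QH}) give
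\[ d(S)\le 2\kappa+2+O(N)\le H(S)+O(N). \]
Recall that we replaced $N$ by $1$ when it was $0$. \qed

\section{A route with a prescribed sequence of signs}\label{sec.word}

When $N$ is large, we cannot afford to lead all the ovals of $K$ through every box. We take many tiles, and draw only a few ovals in each of them. But each tile has a unit of each sign, whereas $S$ may call for long runs of one sign. The lemma in this section reconciles the two. Drawing the shorter part first, and subdividing a square recursively, are standard devices in the layout of trees; compare \cite{Va}.

Let $s=2^e$. In each tile choose a rectangle containing the four boxes in its interior, and call it a \emph{block of level $0$}. We divide it into a grid by the lines through the sides of the boxes. For $1\le i\le e$, a \emph{block of level $i$} is a rectangle containing a $2\times2$ array of blocks of level $i-1$, with thin margins. Their sides divide it into a $5\times5$ grid.

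We choose the blocks of level $i$ to be disjoint and aligned in $s/2^i$ rows and columns, with their grids aligned as well. Finally, $\Sigma$ is the block of level $e+1$. It is divided into a $3\times3$ grid by the sides of the block of level $e$.

A word in the letters $+$ and $-$ is \emph{balanced} if the two letters occur equally often. An arc \emph{visits} a unit if it passes vertically through its two boxes, one after the other.

\begin{lem}\label{word}
Let $0<\eta<1$ and $\nu=\lceil\log_2(3/\eta)\rceil$. Let $\omega$ be a balanced word with $2v$ letters, where $(1+\eta)v\le s^2$. Then there is a simple arc in $\Sigma$, from the top side to the bottom side, which visits a sequence of $2v$ different units whose signs spell $\omega$. It crosses each side of each cell in the grid of a block of level $i$ only $O(\nu+i)$ times.
\end{lem}

\begin{proof}
\emph{Step 1: a diagram in a strip.} Divide a horizontal strip into \emph{slots}, each of which holds a unit of each sign. To a balanced word $\omega$ we assign an arc $\ga(\omega)$ in the strip. Both of its ends are on the left, with the initial point above the final point. If $\omega$ is empty, $\ga(\omega)$ is a cap. Otherwise there are two cases.

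(a) The first and last letters differ, so that $\omega=x\omega_0y$ with $\omega_0$ balanced. Both ends run through the next slot. The upper one visits the unit $x$ and the lower one visits the unit $y$. They continue as the ends of $\ga(\omega_0)$.

(b) The first and last letters agree. Then some proper partial sum vanishes, so $\omega=\omega_1\omega_2$ with both factors balanced and non-empty. Call the shorter factor (either one, in case of a tie) a \emph{short word}. Draw its arc first, and draw the arc of the other factor to the right of it. Prolong the two ends of the second arc to the left. They pass below the first arc if the short word is $\omega_1$, and above it otherwise. These are the \emph{bypass strands} of the short word. On the left, join the final point of $\ga(\omega_1)$ to the initial point of $\ga(\omega_2)$.

Say that a short word with $2v'$ letters has \emph{size} $v'$. Two short words are nested or disjoint, and a short word inside another has at most half its size. Hence the short words with size in $[2^j,2^{j+1})$ are disjoint, and there are at most $v/2^j$ of them.

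\emph{Step 2: alignment.} Give a short word of size $v'$ the \emph{level}
\[ \lambda=\max\{0,\lfloor(\log_2v'-\nu)/4\rfloor\}. \]
We modify case (b) by inserting idle slots, whose units are not visited. Before starting on a short word of level $\lambda$, prolong the two current ends until the number of slots used is a multiple of $4^\lambda$. After finishing it, prolong its bypass strands until this holds again.

This wastes no slots if $\lambda=0$. Otherwise it wastes fewer than $2\cdot4^\lambda\le2(v'/2^\nu)^{1/2}$ slots. The total waste is at most
\[
\sum_{j\ge\nu+4}\frac v{2^j}\cdot2\cdot2^{(j+1-\nu)/2}\le3\cdot2^{-\nu}v\le\eta v .
\]
So the diagram fits into $s^2=4^e$ slots.

Divide these slots into consecutive \emph{groups of level $i$}, of $4^i$ slots each. The bypass strands of a short word of level at least $i$ either miss a given group of level $i$, or pass straight across it, above or below all the strands of lower level. Delete them, and call what remains the \emph{inner part} of the group. We do not include in it the connections made at the two ends of the group.

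A slot lies under at most $\nu+4i$ short words of level less than $i$. Besides bypass strands it carries at most two other strands. So the inner part of a group of level $i$ has $O(\nu+i)$ strands over each slot, and at most two strands if $i=0$.

\emph{Step 3: folding the strip into the square.} We place the inner part of each group of level $i$ in a block of level $i$, with its ends on the left and right sides. We use induction on $i$.

For $i=0$ there are at most two strands, and they can be made to visit the two units as required. There are only finitely many combinatorial types, so $O(1)$ crossings suffice.

For $i\ge1$, put the inner parts of the four subgroups in the four sub-blocks, in reading order. What remains consists of the bypass strands of level $i-1$ and the connections between consecutive subgroups. Lead the former around the corresponding sub-block, above or below it. Lead the latter along disjoint corridors, each running from the right side of one sub-block to the left side of the next. Two more corridors join the first and last sub-blocks to the sides of the block. The corridors have a fixed position in the $5\times5$ grid, and each carries $O(\nu+i)$ strands.

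Finally, make the remaining connections in the block $\Sigma$. Prolong the initial point to the top side and the final point to the bottom side.
\end{proof}

\section{Proofs of Theorem \ref{mult}, Corollary \ref{fixed} and Proposition \ref{one}}\label{sec.proof}

We first prove a slightly stronger form of Theorem \ref{mult}. We keep the convention that $N=h=1$ if $S$ has no non-empty oval.

\begin{thm}\label{mult+}
There is an absolute constant $c>0$ such that, if $Q\ge Q(S)$ and $Nh\le cQ$, then
\[ d(S)\le\sqrt{2Q}\left(1+O\big((Nh/Q)^{1/5}\big)\right). \]
\end{thm}

\begin{proof}
Put $\eta=(Nh/Q)^{1/5}$. We may assume that $\eta$ is small.

\emph{Batches.} List the ovals of $K$ in the order of their opening brackets. Cut the list into $b=\lceil N/h\rceil\le2N/h$ consecutive \emph{batches} of at most $h$ ovals. Let $A^j$ consist of the $j$th batch and all the ovals which enclose its members.

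An oval of $A^j$ which is not in the batch encloses the first oval of the batch. Hence $|A^j|\le2h$, and we put $t=4h+2$. An oval and the ovals inside it are consecutive in the list, so each oval belongs to $A^j$ for consecutive values of $j$. We assign the region $R_o$ to the batch containing $o$, and the outer region to the first batch.

\emph{Parameters.} Let $s=2^e$ be minimal with $\eta s^2\ge2b$. Let $\kappa\ge3$ be minimal with $4q(1-6\eta)s^2\ge Q$. Put $v=\lfloor(1-\eta)s^2\rfloor$. Then $s^2\le16N/(h\eta)$, and so
\begin{equation}\label{par}
sh\le4\sqrt{Nh/\eta}=4\eta^2\sqrt Q,\qquad q\ge\frac Q{4s^2}\ge\frac{h^2}{64\eta^4}.
\end{equation}
In particular $q\ge1/\eta$, and $u=\lfloor\eta q/(2t)\rfloor$ is at least $1$. We also have
\begin{equation}\label{room}
\frac Q{4q(1-2\eta)}+b\le(1-4\eta)s^2+\tfrac12\eta s^2\le v .
\end{equation}

\emph{Cut lines.} In each of the four boxes in $\Pi$, choose vertical lines which miss the nodes and divide the box into slabs with at most $u$ nodes each. Add $t$ more lines in the box, to the right of all its nodes. As there are $O(q)$ nodes, this takes $O(t/\eta)$ lines. Their preimages are $O(st/\eta)$ vertical \emph{cut lines}.

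Suppose that at most $t$ strands are to be drawn in a box with $z$ nodes, and that the gaps between them have demands with sum at most $\max\{0,z-tu\}$. Then these demands can be met with all the strands on cut lines. To see this, work in $\Pi$ from left to right. Place each strand on the first new line for which the preceding gap has received its demand. Each of these gaps receives at most $u$ extra nodes, so enough nodes are left for the last gap.

The demand of a region may be shared among several boxes. So the \emph{capacity} of a unit, that is, the total demand which it can meet, is at least its number of nodes minus $\eta q$.

\emph{Even type.} Put $n^*=\max\{n',Q/4\}$ and $p^*=Q-n^*$. Then $p'\le p^*$ and $n'\le n^*$, and both $p^*$ and $n^*$ lie in $[Q/4,3Q/4]$. Take $j=\lceil4qn^*/Q\rceil-q$ in (\ref{count}). Each positive unit then has capacity at least $(1-2\eta)4qp^*/Q$, and each negative unit has capacity at least $(1-2\eta)4qn^*/Q$.

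Give each batch enough positive units for its even regions and enough negative units for its odd regions, with at least one of each sign. Rounding costs at most one unit of each sign per batch. By (\ref{room}), we need at most $v$ units of each sign.

Give additional units to the last batch, so that there are exactly $v$ of each sign. List the signs batch by batch, and apply Lemma \ref{word} to this balanced word. After trimming its ends, the resulting arc is our route.

\emph{Odd type.} Take $j=q$ in (\ref{count}), so that every unit has capacity at least $2q(1-\eta)$. Give units to the batches as before, now prescribing their effective signs. By (\ref{room}), we need at most $2v$ units in all. Give additional units to the last batch, so that there are exactly $2v$, and let $\omega$ be the word formed by the effective signs.

For a factorization $\omega=\omega'\omega''$, let $\bar\omega''$ denote $\omega''$ with all signs reversed. As the point of division moves through $\omega$, the sum of the letters of $\bar\omega''\omega'$ changes in steps of $2$, from an even number to its negative. So we may choose the factorization so that $\bar\omega''\omega'$ is balanced.

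Apply Lemma \ref{word} to $\bar\omega''\omega'$, and cut the arc between the two factors. The first piece begins on the top side of $\Sigma$; call it $\ga''$. The second piece ends on the bottom side; call it $\ga'$. The effective signs along the route $(\ga',\ga'')$ spell $\omega$.

\emph{The degree.} In both cases, apply Lemma \ref{cable} with $A_i=A^j$ for the boxes given to the $j$th batch. Put the strands in the boxes on cut lines, so that every region $R$ receives at least $a(R)$ good nodes.

Now apply Lemma \ref{straight} to the blocks of levels $0,1,\dots,e+1$ in turn. At level $0$ the occupied cells are those in the visited boxes. At each later level they are the sub-blocks. Blocks in the same row or column use the same new lines. So level $i$ requires $O\big(s2^{-i}(\nu+i)t\big)$ lines, and all the levels together require $O(s\nu t)$ lines.

We also need the cut lines, at most $t+1$ lines outside $\Sigma$, and $s$ lines which cross the ovals of $F$. Since $\nu=O(1/\eta)$, the total number of lines is
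\[ r=O(sh/\eta)=O(\eta\sqrt Q) \]
by (\ref{par}). The minimality of $\kappa$ gives $2\kappa s\le\sqrt{2Q/(1-6\eta)}+6s$. By Proposition \ref{draw} and (\ref{degf}),
\[ d(S)\le s(2\kappa+1)+1+2r\le\sqrt{2Q}\,(1+O(\eta)). \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
Apply Theorem \ref{mult+} with $Q=Q(S)\ge l$, and use (\ref{QH}). Since $H(S)\ge\sqrt{2l}$, we have $\sqrt N\le(Nh/l)^{1/2}H(S)$, and this is absorbed in the error term.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fixed}]
The hypotheses give $Q(S)\le Q$ for $Q=(\frac12-\ep)m^2$. If $\theta$ is small and $m$ is large, Theorem \ref{mult+} gives $d(S)\le m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{one}]
Let $F$ be an equation of the curve of Lemma \ref{lameA} with $\de=m-18$. It has $(m-19)(m-20)/2$ solitary nodes and a one-sided branch. Let $\Delta$ be the triangle $x,y,z\ge0$. Let $J$ be the one-sided polygon formed by the three segments of the coordinate axes complementary to the sides of $\Delta$.

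The branch of $F$ misses $\Delta$. In the adjacent triangle $x,y>0>z$, it is the arc $|z|^{1/\de}=x^{1/\de}+y^{1/\de}$. The nodes in this triangle satisfy $|z|^{1/\de}<x^{1/\de}+y^{1/\de}$, so they lie between the arc and $\Delta$. The other two triangles are similar. Thus all the nodes lie in one component of the complement of the union of $J$ and the branch.

The boundary of a thin neighborhood of $J$ is an oval $O$ which encloses all the nodes, and we may take it to have six edges. For one of the two choices of sign for the polygon $J\cup O$, all the nodes are therefore good. This polygon is carried by nine lines, and a general small perturbation of any of them crosses the branch transversally. Proposition \ref{draw} gives the result in degree $\de+18=m$.
\end{proof}

\appendix

\section{Lam\'e curves}\label{app}

The following curve is a rational Harnack curve. Such curves are studied in \cite{KO}, and their solitary nodes play a role in \cite{BDIM}. We include the computation for completeness.

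\begin{lem}\label{lameA}
Let $\de\ge3$. The image of the line $u+v+w=0$ under the map $\phi(u:v:w)=(u^\de:v^\de:w^\de)$ is a nodal curve of degree $\de$. Its nodes are all solitary. They are the points
\[
\big((-1)^{\de-j}X^\de:(-1)^{\de-i}Y^\de:1\big),\qquad
X=\frac{\sin(\pi i/\de)}{\sin(\pi k/\de)},\quad Y=\frac{\sin(\pi j/\de)}{\sin(\pi k/\de)},
\]
where $i,j,k$ are positive integers with $i+j+k=\de$. The rest of its real locus is the image of the real line.
\end{lem}

\begin{proof}
The image of $(0:1:-1)$ has no other preimage, and $\phi$ is an immersion there. So $\phi$ is birational onto a rational curve of degree $\de$.

Let $u,v,w\in\BC$ be the side vectors of a triangle whose angles opposite these sides are $\pi i/\de$, $\pi j/\de$ and $\pi k/\de$. The arguments of $u/w$ and $v/w$ are $\pm\pi(1-j/\de)$ and $\mp\pi(1-i/\de)$. Hence the non-real point $(u:v:w)$ and its conjugate both map to the point in the statement.

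The pair $(X,Y)$ determines the angles, so these $(\de-1)(\de-2)/2$ points are distinct. By the genus formula they are the only singular points, and each is a node. Their branches are conjugate, so they are solitary. Any other real point has a single preimage, which must be real.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lame}]
Take $\de=2\kappa$. The image of the real line is an oval in the triangle $x,y,z\ge0$. Its interior is the set where $x^{1/\de},y^{1/\de},z^{1/\de}$ satisfy the strict triangle inequalities.

The $q$ nodes with $i$ and $j$ even therefore lie inside the oval. Each of the other three open quadrants contains $\kappa(\kappa-1)/2\ge q$ nodes, and these lie outside the oval. Choose the equation to be negative inside the oval.

Take as the line at infinity a general line which is close to $z=0$ and misses the triangle. Then rotate the affine coordinates slightly, so that the nodes have distinct abscissas. The nodes remain in their open quadrants.
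\end{proof}

\end{document}
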